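\documentclass[prd,nofootinbib,notitlepage,10pt,aps]{revtex4-1}
\usepackage{amsmath,amssymb,slashed,bm}
\usepackage{hyperref}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\D}{{\rm d}}
\newcommand{\I}{{\rm i}}
\newcommand{\tr}{{\rm tr}}
\renewcommand{\vec}[1]{\bm{#1}}
\begin{document}

\title{Radiative corrections to the axial vortical effect and to the gravitomagnetic moment\\ at arbitrary mass, temperature and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductivity of the axial vortical effect (AVE) is computed in QED and QCD through third order in the gauge coupling, for any fermion mass, temperature and chemical potential. The two-loop diagrams add up to a closed expression in terms of the charge susceptibility, the vacuum axial charge of the fermion and the chiral separation conductivity. For massless fermions the $\mu^2$ term is unchanged at two loops, while the $T^2$ term is corrected by $-e^2T^2/12\pi^2$, which differs in sign and by a factor of two from the accepted value. We also obtain the one-loop anomalous gravitomagnetic moment (AGM) for all $T/m$ and $\mu/m$, and its leading low-temperature term to all orders in the coupling and for any spin. For a Dirac fermion this term is $+e^2T^2/9m^2$, and it drops out of the AVE.
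\end{abstract}
\maketitle

%*****************************************************************
\section{Introduction}
%*****************************************************************
The polarization of hyperons measured in heavy-ion collisions~\cite{STAR,BecattiniLisa} shows that spins respond to the rotation of the quark-gluon plasma. In field theory the spin density of a Dirac fermion is its axial current, and the response is the Axial Vortical Effect (AVE)~\cite{Vilenkin79,Landsteiner}. A medium in equilibrium with angular velocity $\vec\Omega$ carries the current
\begin{equation*}
\mean{\vec j_{\rm A}}=\xi\,\vec\Omega .
\end{equation*}
For free fermions of mass $m$ the conductivity is~\cite{BGB,LinYang}
\begin{equation}\label{eq:xi0}
\xi_0=\frac{1}{2\pi^2}\int_0^\infty\D P\,\frac{E^2+P^2}{E}\,(n_++n_-),\qquad
n_\pm=\frac{1}{{\rm e}^{(E\mp\mu)/T}+1},\qquad E=\sqrt{P^2+m^2},
\end{equation}
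which becomes $T^2/6+\mu^2/2\pi^2$ at $m=0$.

The effect of gauge interactions on $\xi$ has been studied only in special regimes. For $m=0$, Hou, Liu and Ren~\cite{HLR} and Golkar and Son~\cite{GS} argued that all two-loop contributions cancel except for one fixed by the anomaly. In the present normalization they found the correction $+e^2T^2/24\pi^2$. The authors of~\cite{HLR} noted a possible loophole and asked for an explicit evaluation of all the diagrams.

For massive fermions, Buzzegoli and Kharzeev~\cite{BK} pointed out that a thermal bath generates an Anomalous Gravitomagnetic Moment (AGM). This is a deviation from unity of the spin-rotation coupling $g_\Omega$, forbidden in vacuum by the equivalence principle~\cite{KO} but allowed in a medium, where that principle fails~\cite{DHR}. They obtained $g_\Omega-1=-e^2T^2/6m^2$ for $T\ll m$ and $-5e^2T^2/36m^2$ for $T\gg m$, and identified the first value with the relative correction to $\xi$ at low temperature. Later, Lin and Tian~\cite{LinTian} studied the in-medium gravitational form factors of massless fermions. Fang, Pu and Yang~\cite{FPY} derived corrections to the AVE of massive quarks at $\mu=0$, using the hard-thermal-loop approximation for the self-energy. As far as we know, no complete evaluation at order $e^2$ is available.

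Here we carry out this evaluation and add the next order. For all $m$, $T$ and $\mu$ we find
\begin{equation}\label{eq:main}
\xi=\frac12\left(1-\frac{e^2}{8\pi^2}\right)\frac{\partial^2\mathcal P}{\partial\mu^2}+e^2\xi_B^2
+\frac{e^2Tm_D}{8\pi}\left(\frac{\partial^2\xi_0}{\partial\mu^2}-\frac43\frac{\partial\xi_B}{\partial\mu}\right),
\end{equation}
up to terms of order $e^4$ (possibly times logarithms). Here $\mathcal P$ is the pressure through two loops, $m_D^2=2e^2\xi_0$ is the squared Debye mass, and
\begin{equation}\label{eq:xiB}
\xi_B=\frac{1}{2\pi^2}\int_0^\infty\D P\,(n_+-n_-)
\end{equation}
is the free conductivity of the chiral separation effect, $\mean{\vec j_{\rm A}}=e\xi_B\vec B$~\cite{MZ}.

The susceptibility appears for a simple reason. A fermion found on the rotation axis has no orbital angular momentum about it. For that fermion the rotation is a shift of the chemical potential by $\pm\Omega/2$, with the sign given by its spin. The only other effect comes from the angular momentum that the fermion hands to a photon, and at two loops this can be computed in closed form.

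We also compute the AGM, from the precession of a spin at rest in the rotating medium. We obtain it at one loop for all $T/m$ and $\mu/m$, Eq.~\eqref{eq:AGM}, and at low temperature to all orders in the coupling, Eq.~\eqref{eq:LET}. Our results disagree with Refs.~\cite{HLR,GS} at $m=0$ and with Ref.~\cite{BK} at $T\ll m$. We therefore confirm each of these two limits by a second method.

In Sec.~\ref{sec:AVE} we derive Eq.~\eqref{eq:main} and examine its limits. Section~\ref{sec:AGM} contains the one-loop AGM, and Sec.~\ref{sec:LET} its all-order form at low temperature. The extension to QCD is given in Sec.~\ref{sec:Discussion}. The Dirac traces and the frequency sums are worked out in Apps.~\ref{app:traces} and~\ref{app:sums}, and the Chern-Simons current of the photons in App.~\ref{app:CS}.

%*****************************************************************
\section{Radiative corrections to the axial vortical effect}
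%*****************************************************************
\label{sec:AVE}
We work in the inertial frame, with the density operator $\widehat\rho\propto\exp[-\beta(\widehat H-\mu\widehat Q-\Omega\widehat J_z)]$, and evaluate the current on the axis:
\begin{equation*}
\xi=\frac{\partial}{\partial\Omega}\mean{\widehat j^{\,3}_{\rm A}(0)}\Big|_{\Omega=0}=\beta\mean{\widehat J_z\,\widehat j^{\,3}_{\rm A}(0)}_c .
\end{equation*}
This is the Kubo formula of Refs.~\cite{BGB,BK}, whose coefficient is $W^{\rm A}=T\xi$.

As usual, $\xi$ and $\mathcal P$ are defined at vanishing mean electromagnetic field, so one-photon-reducible diagrams are left out. Those diagrams vanish at $\mu=0$, and in QCD at any $\mu$. In QED at $\mu\neq0$ they describe the response to the mean fields generated by the medium.

We use the metric $(+,-,-,-)$ and dimensional regularization with $d=3-2\epsilon$ spatial dimensions, and $m$ is the vacuum pole mass. The renormalized axial current is~\cite{Larin}
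\begin{equation}\label{eq:Z5}
j^3_{\rm A}=Z_5\,\bar\psi\,\Gamma\psi,\qquad \Gamma=\gamma^0\sigma^{12},\qquad \sigma^{12}=\I\gamma^1\gamma^2,\qquad Z_5=1-\frac{e^2}{4\pi^2}.
\end{equation}
At $d=3$ one has $\Gamma=\gamma^3\gamma^5$, and the finite factor $Z_5$ restores the standard axial Ward identity. The imaginary-time propagators are
\begin{equation*}
S(p)=\frac{\slashed p+m}{D_p},\quad D_p=p^2-m^2,\qquad \Delta_{\nu\mu}(q)=\frac{\eta_{\nu\mu}}{D_q},\quad D_q=q^2-\lambda^2 ,
\end{equation*}
and $\int_p$ stands for $T\sum_n\int\D^dp/(2\pi)^d$. The photon mass $\lambda$ is an infrared regulator that is removed at the end. Through two loops,
\begin{equation}\label{eq:diagrams}
\mean{j^3_{\rm A}(0)}=Z_5\,\tr[\Gamma S(0,0)]
+e^2\int_{x,y}\tr\left[\Gamma S(0,y)\gamma^\nu S(y,x)\gamma^\mu S(x,0)\right]\Delta_{\nu\mu}(y,x),
\end{equation}
plus the mass counterterm. The photon is attached to conserved currents, so the result does not depend on the gauge.

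%-----------------------------------------------------------------
\subsection{Two-loop correction}
%-----------------------------------------------------------------
In the rotating ensemble, the frequency of a mode with $J_z=j$ is shifted by $\Omega j$~\cite{Vilenkin80}. Let $p$ label the two fermion lines adjacent to the axial vertex, $q$ the photon, and $k=p-q$ the third fermion line. Every vertex conserves $J_z$, so the two $p$ lines carry the same value $j_p$, and
\begin{equation*}
p^0=\I(2n+1)\pi T+\mu+\Omega j_p,\qquad q^0=2\I l\pi T+\Omega j_q,\qquad k^0=p^0-q^0 .
\end{equation*}
The derivative with respect to $\Omega$ therefore acts on the summand as
\begin{equation}\label{eq:split}
\frac{\partial}{\partial\Omega}=j_p\frac{\partial}{\partial p^0}\Big|_{q}+j_q\frac{\partial}{\partial q^0}\Big|_{p}.
\end{equation}

The first derivative shifts all fermion frequencies together, and is the same as $\partial/\partial\mu$. The factor $j_p$ can be produced by acting with $J_z$ on the first argument of $S(0,y)$. On the axis the orbital part vanishes and $J_z=\sigma^{12}/2$. Since
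\begin{equation*}
\Gamma\,\frac{\sigma^{12}}{2}=\frac{\gamma^0}{2},
\end{equation*}
each diagram for the axial current turns into one half of the same diagram for the charge density $\partial\mathcal P/\partial\mu$. This includes the one-loop and counterterm diagrams. Hence
\begin{equation}\label{eq:structure}
\xi=\frac{Z_5}{2}\frac{\partial^2\mathcal P}{\partial\mu^2}+\xi_\gamma ,
\end{equation}
where $\xi_\gamma$ comes from the second term of Eq.~\eqref{eq:split}. At $e=0$, an integration by parts shows that this is Eq.~\eqref{eq:xi0}.

In $\xi_\gamma$ the operator $J_z$ acts on the photon propagator alone. The traces are evaluated in App.~\ref{app:traces} and give
\begin{equation}\label{eq:xigamma}
\begin{split}
\xi_\gamma&=4e^2\frac{\partial}{\partial\nu}\int_p\int_q\frac{\mathcal N}{D_p^2D_kD_q}\bigg|_{\nu=0},\qquad q^0=2\I l\pi T+\nu,\\
\mathcal N&=4m^2q^0-2k^0D_p-4\,\vec p_L\cdot\vec w_L-(d-1)\,\vec q_\perp\cdot\vec w_\perp,\qquad \vec w=k^0\vec p-p^0\vec k .
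\end{split}
\end{equation}
The subscript $\perp$ denotes the directions $1,2$, and $L$ the other $d-2$ spatial directions.

After the frequency sums, $\xi_\gamma$ splits into four terms according to the thermal distributions they contain. In App.~\ref{app:sums} we find
\begin{equation}\label{eq:four}
\xi_\gamma^{\rm F}=\frac{e^2}{8\pi^2}\,\xi_0,\qquad \xi_\gamma^{\rm B}=0,\qquad \xi_\gamma^{\rm FB}=0,\qquad \xi_\gamma^{\rm FF}=e^2\xi_B^2 ,
\end{equation}
where each F stands for a Fermi distribution and each B for a Bose distribution. Equations~\eqref{eq:Z5}, \eqref{eq:structure} and~\eqref{eq:four} give the first two terms of Eq.~\eqref{eq:main}.

The factor $1-e^2/8\pi^2=1-\alpha/2\pi$ is the known one-loop axial form factor of a massive fermion at zero momentum transfer~\cite{Bernreuther}. We did not use this value as an input, so its appearance is a first check.

To make the result explicit we recall the pressure. From now on $E$ runs over both branches $|E|>m$, with $P=\sqrt{E^2-m^2}$. We set $N(E)=n_+(E)$ for $E>0$ and $N(E)=n_-(|E|)$ for $E<0$. In this notation the standard result~\cite{KG} is $\mathcal P=\mathcal P_0+\mathcal P_2$, with
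\begin{equation}\label{eq:pressure}
\begin{split}
\mathcal P_0&=\frac{1}{3\pi^2}\int\D E\,P^3N,\qquad
\mathcal P_2=-2e^2\left[F^2+\frac{T^2}{6}F+\frac{m^2}{32\pi^4}\int\D E\,\D E'\,N(E)N(E')\,\Lambda\right],\\
F&=\frac{1}{4\pi^2}\int\D E\,PN,\qquad
\Lambda=\ln\left|\frac{(E-E')^2-(P-P')^2}{(E-E')^2-(P+P')^2}\right| .
\end{split}
\end{equation}

%-----------------------------------------------------------------
\subsection{Screening correction}
%-----------------------------------------------------------------
For $m_D\ll T$, the term of order $e^3$ comes from static fields with momenta of order $m_D$~\cite{BN}. These are most easily treated in the co-rotating frame, whose metric to first order in $\Omega$ is
\begin{equation}\label{eq:metric}
\D s^2=(\D t-\vec a\cdot\D\vec x)^2-\D\vec x^2,\qquad \vec a=\vec\Omega\times\vec x .
\end{equation}
Following~\cite{Banerjee}, we write the static potential as $\phi\,(\D t-\vec a\cdot\D\vec x)-\vec{\mathcal A}\cdot\D\vec x$. The local chemical potential is then $\mu-e\phi$, and the magnetic field in the local rest frame is $\vec B=\nabla\times\vec{\mathcal A}+2\vec\Omega\,\phi$. Integrating out the fermions gives the statistical weight and the current at lowest order in gradients:
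\begin{equation*}
\exp\left\{\frac\beta2\int\D^3x\left[(\nabla\phi)^2+m_D^2\phi^2-\vec B^2\right]\right\},\qquad
\vec j_{\rm A}=\xi_0(\mu-e\phi)\,\vec\Omega+e\,\xi_B(\mu-e\phi)\,\vec B .
\end{equation*}
The mean fields vanish, so the leading contribution is
\begin{equation*}
\delta\mean{\vec j_{\rm A}}=\frac{e^2}{2}\frac{\partial^2\xi_0}{\partial\mu^2}\,\vec\Omega\,\mean{\phi^2}-e^2\frac{\partial\xi_B}{\partial\mu}\mean{\phi\vec B}.
\end{equation*}
Terms with more fields or more gradients enter at order $e^4$ or higher.

In dimensional regularization $\mean{\phi^2}=-T\int\frac{\D^dq}{(2\pi)^d}(\vec q^2+m_D^2)^{-1}=Tm_D/4\pi$. After a shift of $\vec{\mathcal A}$, the transverse part of $\vec B$ is a Gaussian variable independent of $\phi$. The longitudinal part is $2\hat{\vec q}(\hat{\vec q}\cdot\vec\Omega)\phi$, and averaging over directions gives $\mean{\phi\vec B}=\frac23\vec\Omega\mean{\phi^2}$. This yields the last term of Eq.~\eqref{eq:main}.

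%-----------------------------------------------------------------
\subsection{Dilute and degenerate limits}
%-----------------------------------------------------------------
To first order in the fugacities ${\rm e}^{(\pm\mu-m)/T}$, the term $\xi_B^2$ drops out and $\partial^2\mathcal P/\partial\mu^2=n_{\rm tot}/T$, where $n_{\rm tot}$ is the density of fermions plus antifermions in the interacting gas. The term $T^2F/6$ of Eq.~\eqref{eq:pressure} is the shift $m^2\to m^2+e^2T^2/6$ in $\mathcal P_0\propto m^2K_2(m/T)$. Thus, at order $e^2$,
\begin{equation}\label{eq:dilute}
\xi=\left(1-\frac{\alpha}{2\pi}\right)\frac{n_{\rm tot}}{2T},\qquad
\frac{\xi}{\xi_0}-1=-\frac{e^2}{8\pi^2}-\frac{e^2T}{12m}\frac{K_1(m/T)}{K_2(m/T)} .
\end{equation}
For $T\ll m$, both corrections are parametrically larger than the $-e^2T^2/6m^2$ of Ref.~\cite{BK}, where the axial form factor was set to one and free distributions were used. At fixed density there is no term of order $e^2T^2/m^2$. We explain its absence in Sec.~\ref{sec:LET}.

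At $T=0$, with $p_F=\sqrt{\mu^2-m^2}$ and $\vartheta=\ln[(\mu+p_F)/m]$, the exchange pressure is $\mathcal P_2=-\frac{e^2}{32\pi^4}[3(\mu p_F-m^2\vartheta)^2-2p_F^4]$~\cite{KG}. At order $e^2$ we then obtain
\begin{equation*}
\xi=\frac{\mu p_F}{2\pi^2}+\frac{e^2\mu}{16\pi^4}\left(\mu-p_F+\frac{3m^2\vartheta}{p_F}\right).
\end{equation*}
The correction disappears as $m\to0$.

%-----------------------------------------------------------------
\subsection{Massless limit}
%-----------------------------------------------------------------
For $m\to0$ we have $F=T^2/24+\mu^2/8\pi^2$, so that $\frac12\partial^2\mathcal P_2/\partial\mu^2=-3e^2\xi_0/8\pi^2$. Moreover $\xi_B=\mu/2\pi^2$. The two-loop correction is $-e^2\xi_0/2\pi^2+e^2\mu^2/4\pi^4$, and therefore
\begin{equation}\label{eq:massless}
\xi=\frac{T^2}{6}+\frac{\mu^2}{2\pi^2}-\frac{e^2T^2}{12\pi^2}+\frac{e^2Tm_D}{24\pi^3}.
\end{equation}
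The three contributions of order $e^2\mu^2$ cancel, as the anomaly requires~\cite{HLR}. This is a second check of Eq.~\eqref{eq:four}. The term of order $e^2T^2$, however, is $-2$ times that of Refs.~\cite{HLR,GS}.

Those works use the conservation, at $m=0$, of the current
\begin{equation}\label{eq:conserved}
j^\mu_{\rm A}+\frac{e^2}{4\pi^2}K^\mu,\qquad K^\mu=(\vec A\cdot\vec B,\ A^0\vec B+\vec E\times\vec A).
\end{equation}
By an argument of the Coleman-Hill type~\cite{CH}, they reduce the correction to the mean value of the Chern-Simons term. In App.~\ref{app:CS} we show that $\mean{\vec K}=T^2\vec\Omega/3$ in the generally covariant Feynman gauge. The correction $-e^2\mean{\vec K}/4\pi^2$ then agrees exactly with Eq.~\eqref{eq:massless}.

The mean value of $\vec K$ depends on the gauge, though. Correlating $\vec K$ with the Maxwell stress-energy tensor, as in~\cite{HLR}, amounts to using a gauge condition that ignores the metric perturbation. In that gauge we find $\mean{\vec K}=T^2\vec\Omega/6$, which reproduces the magnitude quoted in~\cite{HLR,GS}. Since $j_{\rm A}$ is gauge invariant, the current~\eqref{eq:conserved} cannot be free of corrections in both gauges. The second gauge breaks the invariance under $t\to t+f(\vec x)$ on which the Coleman-Hill argument rests. This accounts for the factor of two.

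We have not traced the sign through the conventions of Refs.~\cite{HLR,GS}. Physically, photons of positive helicity flow along $\vec\Omega$ just as right-handed fermions do, so Eq.~\eqref{eq:conserved} requires the correction to $j_{\rm A}$ to be negative.

%*****************************************************************
\section{Gravitomagnetic moment at one loop}
%*****************************************************************
\label{sec:AGM}
The gravitomagnetic moment is defined in Ref.~\cite{BK} by the potential $-g_\Omega\vec S\cdot\vec\Omega$ acting on a slow fermion in the frame that rotates with the medium. The Hamiltonians in the rotating and inertial frames differ exactly by $\vec\Omega\cdot\vec J$. In the inertial frame, the spin-dependent energy of a fermion of vanishing momentum is therefore
\begin{equation}\label{eq:defAGM}
\delta E=-(g_\Omega-1)\,\vec S\cdot\vec\Omega .
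\end{equation}
This has no tree-level part. At order $e^2$ it is the real part of the self-energy taken between free spinors, with no wave-function renormalization.

The self-energy is $\Sigma(y,x)=e^2\gamma^\nu S(y,x)\gamma^\mu\Delta_{\nu\mu}(y,x)$. Its thermal part is obtained by putting one line on shell with the rules
\begin{equation}\label{eq:cut}
\int_k\frac{1}{D_k}\to\int[\D k]\,N(k^0),\qquad \int_q\frac{1}{D_q}\to-\int[\D q]\,N_B(q^0).
\end{equation}
Here $[\D k]=\D^4k\,\delta(D_k)/(2\pi)^3$ covers both signs of the energy, and $N_B(\omega)=1/({\rm e}^{|\omega|/T}-1)$. For isotropic integrands $\int[\D k]=\int\D E\,P/4\pi^2$, and at $\lambda=0$
\begin{equation}\label{eq:bose}
\int[\D q]\,N_B=\frac{T^2}{12},\qquad \int[\D q]\,\omega N_B'=-\frac{T^2}{6}.
\end{equation}

Rotation replaces $N(k^0)$ by $N(k^0-\Omega J_z)$, and similarly for $N_B$. Since $J_z$ commutes with the on-shell projector, their product equals half their anticommutator. In the Wigner representation, with $X=(x+y)/2$, the terms linear in $\Omega$ are then
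\begin{equation*}
-\Omega N'\left[(\vec X\times\vec k)_z(\slashed k+m)+\tfrac12\sigma^{12}(\slashed k_\parallel+m)\right],\qquad
-\Omega N_B'\left[(\vec X\times\vec q)_z\,\eta_{\nu\mu}+s_{\nu\mu}\right],
\end{equation*}
where $k_\parallel=k-k_\perp$ and $s_{\nu\mu}=\I(\delta^1_\nu\delta^2_\mu-\delta^1_\mu\delta^2_\nu)$ is the photon spin matrix. Contracting the gamma matrices with the help of Eq.~\eqref{eq:spincontr}, we find
\begin{equation*}
\begin{split}
\delta\Sigma(X,p)={}&e^2\Omega\int[\D q]\,N_B'\,\frac{(\vec X\times\vec q)_z(4m-2\slashed k)+2(m-\slashed k_\parallel)\sigma^{12}}{k^2-m^2}\\
&-e^2\Omega\int[\D k]\,N'\,\frac{(\vec X\times\vec k)_z(4m-2\slashed k)+\slashed k_\parallel\sigma^{12}}{q^2}.
\end{split}
\end{equation*}

Now take $p=(m,\vec0)$. The denominators become $-2m\omega$ and $2m(m-E)$. In the terms containing $\sigma^{12}$ we may set $\gamma^0=1$, and the photon term of this type vanishes because $N_B'$ is odd. After the angular average,
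\begin{equation*}
\delta\Sigma=C_1\,\vec\gamma\cdot(\vec\Omega\times\vec X)+C_2\,\Omega\,\sigma^{12},\qquad
C_1=-\frac{e^2T^2}{18m}+e^2\int[\D k]\,N'\,\frac{E+m}{3m},\qquad
C_2=e^2\int[\D k]\,N'\,\frac{E}{2m(E-m)} .
\end{equation*}
The terms linear in $\vec p$ add only a spin-independent coupling to $(\vec X\times\vec p)_z$ and corrections that vanish with $\vec p$.

The term $C_1$ enters the Dirac equation like a vector potential $e\vec A=-C_1\vec\Omega\times\vec X$, whose Zeeman energy is $2C_1\vec S\cdot\vec\Omega/m$. Comparison with Eq.~\eqref{eq:defAGM} gives $g_\Omega-1=-2(C_1/m+C_2)$, that is,
\begin{equation}\label{eq:AGM}
g_\Omega-1=\frac{e^2T^2}{9m^2}-\frac{e^2}{4\pi^2m^2}\int_{|E|>m}\D E\,P\,N'(E)\left[\frac23(E+m)+\frac{mE}{E-m}\right].
\end{equation}
This is the coefficient of $e^2$ for every $T/m$ and $\mu/m$. At $\mu=0$ only the odd part of the bracket survives, and
\begin{equation}\label{eq:AGM0}
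g_\Omega-1=\frac{e^2T^2}{9m^2}-\frac{e^2}{2\pi^2m^2}\int_0^\infty\D P\left(\frac23P^2+m^2\right)n_+'(E)
\simeq\begin{cases}\dfrac{e^2T^2}{9m^2}& T\ll m,\\[2mm] \dfrac{e^2T^2}{6m^2}& eT\ll m\ll T.\end{cases}
\end{equation}
The AGM of the neutral plasma is thus positive at all temperatures. We confirm its existence and its order of magnitude as found in Ref.~\cite{BK}, but not the coefficients. We have not located the difference within the form-factor decomposition used there. Instead, we now rederive the low-temperature coefficient by an unrelated method.

%*****************************************************************
\section{Gravitomagnetic moment at low temperature to all orders}
%*****************************************************************
\label{sec:LET}
Consider an elementary or composite particle of any nonzero spin, with mass $m$, charge $e$ and magnetic moment $\kappa\vec S$. Let $T$ be far below $m$, below the excitation energies of the particle and below the mass of every charged particle. The medium is then blackbody radiation, and the particle is described by the effective Hamiltonian~\cite{CL}
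\begin{equation*}
H=\frac{\vec\pi^2}{2m}-\kappa\,\vec S\cdot\vec B-\frac{1}{2m}\left(\kappa-\frac{e}{2m}\right)\vec S\cdot(\vec E\times\vec\pi-\vec\pi\times\vec E)+\dots,\qquad \vec\pi=\vec p-e\vec A .
\end{equation*}
Lorentz and gauge invariance fix these coefficients exactly in terms of the physical $m$, $e$ and $\kappa$~\cite{Low,BMT}. The omitted operators, such as higher multipoles and polarizabilities, contribute to the spin-dependent two-photon amplitude with at least one more power of the frequency. Recoil corrections and further thermal loops also cost powers of $T$. At order $T^2$ we therefore need only the terms of second order in the fields.

We use the radiation gauge, $\vec E=-\dot{\vec A}$, and define $\vec b=\int^t\vec B\,\D t'$. At the origin, $\vec A$ receives contributions only from electric dipole modes, and its spherical component $j=0,\pm1$ belongs to modes with $J_z=j$. Each component carries one third of the blackbody spectrum and has occupation number $N_B(\omega-j\Omega)$. The same holds for $\vec b$, with magnetic dipole modes. Hence
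\begin{equation*}
\vec\zeta\equiv\mean{\vec A\times\dot{\vec A}}=\mean{\vec b\times\dot{\vec b}}
=-\frac{2\vec\Omega}{3\pi^2}\int_0^\infty\D\omega\,\omega^2N_B'=\frac{2T^2}{9}\,\vec\Omega .
\end{equation*}

There are three contributions to the spin-dependent energy. The first is the mean value of the spin-orbit term,
\begin{equation*}
\delta E_1=\frac em\left(\kappa-\frac{e}{2m}\right)\vec S\cdot\vec\zeta .
\end{equation*}
The other two come from $V=-(e/m)\,\vec p\cdot\vec A-\kappa\,\vec S\cdot\vec B$ at second order, through the ponderomotive energy $-\frac\I2\mean{[V(t),\int^tV\D t']}$. (See~\cite{Ruiz} for the related problem of a spin in a laser field.) The commutator of two spins gives
\begin{equation*}
\delta E_2=\frac{\kappa^2}{2}\,\vec S\cdot\mean{\dot{\vec b}\times\vec b}=-\frac{\kappa^2}{2}\,\vec S\cdot\vec\zeta .
\end{equation*}
The cross term is $-(e\kappa/m)S_k\mean{A_j\partial_jb_k}$. The symmetric part of $\partial_jb_k$ belongs to quadrupole modes and is uncorrelated with $\vec A$. The antisymmetric part is $-\frac12\epsilon_{jkl}\dot A_l$ by Maxwell's equations. Therefore
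\begin{equation*}
\delta E_3=-\frac{e\kappa}{2m}\,\vec S\cdot\vec\zeta .
\end{equation*}
Adding the three terms and using Eq.~\eqref{eq:defAGM}, we obtain
\begin{equation}\label{eq:LET}
g_\Omega-1=\frac{T^2}{9}\left(\kappa^2-\frac{e\kappa}{m}+\frac{e^2}{m^2}\right)=\frac{e^2T^2}{36m^2}\left(g_B^2-2g_B+4\right),
\end{equation}
up to higher powers of $T$. The last form applies to a charged particle with $\kappa=g_Be/2m$.

Radiative corrections of any order enter Eq.~\eqref{eq:LET} only through the physical mass, charge and magnetic moment. The result is positive unless $e=\kappa=0$, and a neutral particle has $g_\Omega-1=\kappa^2T^2/9$. For $g_B=2$ we recover $e^2T^2/9m^2$, in agreement with Eq.~\eqref{eq:AGM0}.

The same picture explains why the AGM is absent from Eq.~\eqref{eq:dilute}. The axial current carried by a slow Dirac fermion is $2\vec S-[\vec\pi^2\vec S-\vec\pi(\vec\pi\cdot\vec S)]/m^2$. The motion driven by the thermal field reduces it by the fraction $e^2\mean{\vec A^2}/3m^2$. The spin also oscillates through the angle $e\vec b/m$, which reduces its mean value by the fraction $e^2\mean{\vec b^2}/3m^2$. Since $\mean{\vec A^2}=\mean{\vec b^2}=T^2/6$, the axial charge in the medium is multiplied by $1-e^2T^2/9m^2$. This cancels the increase of the polarization by the factor $g_\Omega$, and provides a third check of Eq.~\eqref{eq:four}.

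%*****************************************************************
\section{Summary and Discussion}
%*****************************************************************
\label{sec:Discussion}
We have computed the AVE conductivity through order $e^3$ and the AGM at order $e^2$, for arbitrary mass, temperature and chemical potential. The two-loop result reproduces the vacuum axial charge, the non-renormalization of the $\mu^2$ term at $m=0$, and the mean Chern-Simons current in a covariant gauge. At low temperature the leading term of the AGM is fixed to all orders by the static properties of the particle.

The extension to QCD involves only color factors. No gluon self-interaction appears in the two-loop diagram, and the screening term is quadratic in the gauge field. For a quark of flavor $f$, with $C_F=(N_c^2-1)/2N_c$,
\begin{equation*}
\frac{\xi_f}{N_c}=\text{right-hand side of Eq.~\eqref{eq:main}},\qquad\text{with}\quad e^2\to C_Fg^2,\qquad
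m_D^2\to g^2\Big(\frac{N_cT^2}{3}+\sum_{f'}\xi_{0,f'}\Big).
\end{equation*}
The one-loop AGM of a quark follows from Eq.~\eqref{eq:AGM} with $e^2\to C_Fg^2$. For light quarks at $\mu=0$,
\begin{equation*}
\xi_f=\frac{N_cT^2}{6}\left[1-\frac{2C_F\alpha_s}{\pi}\left(1-\frac{m_D}{2\pi T}\right)\right].
\end{equation*}
Interactions therefore suppress the AVE at weak coupling. For $\alpha_s=0.3$ and three flavors, the suppression is about $25\%$ at order $g^2$ and $16\%$ at order $g^3$. These numbers are only indicative, since the series converges slowly at such a coupling. As $\xi$ is a static correlator, its value at $\mu=0$ can be tested on the lattice.

Our results concern the total axial current and the AGM at zero momentum. A comparison with hyperon data would also need the polarization as a function of momentum. The cancellation found in Sec.~\ref{sec:LET} shows that such an analysis must treat the medium corrections to the spin-rotation coupling and to the axial charge together.

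\appendix

%*****************************************************************
\section{Dirac traces}
%*****************************************************************
\label{app:traces}
Acting with $J_z$ on $\Delta_{\nu\mu}(y,x)$ replaces $\eta_{\nu\mu}$ by $(\vec X\times\vec q)_z\eta_{\nu\mu}+s_{\nu\mu}$. We may use the midpoint $X$ in place of $y$ because the propagator is isotropic in $\vec y-\vec x$. The only other dependence on $X$ in Eq.~\eqref{eq:diagrams} is in the product $S(x,0)\Gamma S(0,y)$. In momentum space, its integral over $X$ is $S(p)\Gamma S(p)$, and its first moment in $X^i$ is
\begin{equation*}
V^i=\frac\I2\left(\frac{\partial S}{\partial p^i}\Gamma S-S\Gamma\frac{\partial S}{\partial p^i}\right)=-\frac{\I}{2D_p^2}[\gamma^i\Gamma,\slashed p],\qquad i=1,2 .
\end{equation*}
In any dimension $\Gamma$ commutes with $\gamma^0,\gamma^1,\gamma^2$ and anticommutes with the other gamma matrices.

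For the spin term we need
\begin{equation}\label{eq:spincontr}
s_{\nu\mu}\gamma^\nu(\slashed k+m)\gamma^\mu=2(m-\slashed k_\parallel)\sigma^{12}
\end{equation}
and, with $r=p-p_L$,
\begin{equation*}
(\slashed p+m)\Gamma(\slashed p+m)=\Gamma\left[p^2+m^2+2\vec p_L^2+2m\slashed r-2\slashed p_L\slashed r\right].
\end{equation*}
The trace of the product of these two expressions is
\begin{equation*}
8\left[2m^2p^0-k^0(p^2+m^2+2\vec p_L^2)+2p^0\vec p_L\cdot\vec k_L\right]=8\left[2m^2q^0-k^0D_p-2\vec p_L\cdot\vec w_L\right].
\end{equation*}

For the orbital term, $\epsilon_{ij}\gamma^iq^j\Gamma=\I\slashed q_\perp\gamma^0$ gives $D_p^2\,\epsilon_{ij}V^iq^j=p^0\slashed q_\perp+(\vec q_\perp\cdot\vec p_\perp)\gamma^0$. Its trace with $\gamma^\mu(\slashed k+m)\gamma_\mu=(1-d)\slashed k+(d+1)m$ is $-4(d-1)\,\vec q_\perp\cdot\vec w_\perp$. The two traces add up to $4\mathcal N$, which proves Eq.~\eqref{eq:xigamma}.

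%*****************************************************************
\section{Frequency sums}
%*****************************************************************
\label{app:sums}
The lines $p$, $k$ and $q$ in Eq.~\eqref{eq:xigamma} have chemical potentials $\mu$, $\mu-\nu$ and $\nu$. We write $1/D_p^2=\partial_{M^2}(p^2-M^2)^{-1}$ at $M=m$, keeping $\mathcal N$ fixed. As for the two-loop pressure~\cite{KG}, the sums produce a vacuum term and the terms in which one or two lines are put on shell by Eq.~\eqref{eq:cut}. For $0<\lambda<2m$ the three lines cannot be on shell together, so no denominator vanishes.

Only the distributions of the $k$ and $q$ lines depend on $\nu$, with
\begin{equation*}
\partial_\nu N(k^0)=N'(k^0),\qquad \partial_\nu N_B(q^0)=-N_B'(q^0).
\end{equation*}
The vacuum term and the term with only $p$ on shell therefore drop out.

%-----------------------------------------------------------------
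\subsection{One line on shell}
%-----------------------------------------------------------------
The remaining loop is a vacuum integral, which is finite as $\lambda\to0$. We quote such integrals in units of $1/16\pi^2$ and write $L_\epsilon=\Gamma(\epsilon)(4\pi/m^2)^\epsilon$.

For $k^2=m^2$ we introduce a Feynman parameter $t$ and set $p=\ell+(1-t)k$, $q=\ell-tk$. Then $1/D_p^2D_q=2\int_0^1t\,\D t\,(\ell^2-t^2m^2)^{-3}$. The vector $\vec w=k^0\vec\ell-\ell^0\vec k$ is linear in $\ell$, so the last two terms of $\mathcal N$ reduce to $-(6d-10)k^0\ell_1^2$. The integrals are
\begin{equation*}
\int\frac{q^0}{D_p^2D_q}=\frac{k^0}{m^2},\qquad \int\frac{1}{D_pD_q}=L_\epsilon+2,\qquad \int\frac{\ell_1^2}{D_p^2D_q}=-\frac{L_\epsilon+1}{4},
\end{equation*}
and they combine into
\begin{equation*}
\int\frac{\mathcal N}{D_p^2D_q}=k^0\left[4-2(L_\epsilon+2)+(2-3\epsilon)(L_\epsilon+1)\right]\to-k^0 .
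\end{equation*}
Since $\xi_0=-2\int[\D k]\,k^0N'$, we obtain $\xi_\gamma^{\rm F}=e^2\xi_0/8\pi^2$.

For $q^2=0$ we set $p=\ell+(1-t)q$, $k=\ell-tq$, and the combined denominator is $\ell^2-m^2$. Now $\vec w=\ell^0\vec q-q^0\vec\ell$, and the last two terms of $\mathcal N$ reduce to $4(d-2)q^0\ell_1^2$. With
\begin{equation*}
\int\frac{1}{D_p^2D_k}=-\frac{1}{2m^2},\qquad \int\frac{k^0}{D_pD_k}=-\frac{q^0L_\epsilon}{2},\qquad \int\frac{\ell_1^2}{D_p^2D_k}=-\frac{L_\epsilon}{4},
\end{equation*}
the sum is $q^0[-2+L_\epsilon-(1-2\epsilon)L_\epsilon]\to0$. Hence $\xi_\gamma^{\rm B}=0$.

%-----------------------------------------------------------------
\subsection{One fermion and the photon on shell}
%-----------------------------------------------------------------
The terms with two distributions are ultraviolet finite, and we set $d=3$. Averaging over the direction of the axis turns the last two terms of $\mathcal N$ into $-\frac43(2\vec p-\vec k)\cdot\vec w$. From the definitions of $D_p$ and $D_k$,
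\begin{equation*}
\vec p\cdot\vec w=m^2q^0-k^0D_p+\tfrac12p^0(D_p+D_k-q^2),\qquad
\vec k\cdot\vec w=m^2q^0+p^0D_k-\tfrac12k^0(D_p+D_k-q^2).
\end{equation*}
We may thus replace $\mathcal N$ by $\frac23R$, where
\begin{equation}\label{eq:R}
R=4m^2q^0-2p^0D_p-k^0D_k+(2p^0+k^0)q^2 .
\end{equation}

Take first $\lambda=0$. Let the on-shell fermion have momentum $(E,\vec P)$ and the photon $q=\omega(1,\vec n)$. Define $s=E-\vec P\cdot\vec n$ and $h=m^2/s^2-E/s$.

When $k$ and $q$ are on shell, $D_p=2\omega s$ and $R/D_p^2=h/\omega-1/s$. The weight is $-\partial_\nu(NN_B)=NN_B'-N'N_B$. The part of the product that is even in $\omega$ is
\begin{equation*}
NN_B'\,\frac h\omega+\frac{N'N_B}{s}.
\end{equation*}
When $p$ and $q$ are on shell, the weight is $NN_B'$. With $\delta=M^2-m^2$,
\begin{equation*}
\frac{R}{D_k}=\frac{4m^2\omega-2E\delta}{\delta-2\omega s}-E+\omega=\omega-\delta\,\frac h\omega+(\text{even in }\omega)+\mathcal O(\delta^2).
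\end{equation*}
After the derivative with respect to $M^2$, the two infrared-singular terms containing $h$ cancel. We are left with
\begin{equation*}
\xi_\gamma^{\rm FB}=\frac{8e^2}{3}\left\{\int[\D q]\,N_B\int[\D k]\,\frac{N'}{s}+\int[\D q]\,\omega N_B'\;\frac{\partial}{\partial m^2}\int[\D p]\,N\right\}.
\end{equation*}
The angular average of $P/s$ is ${\rm artanh}(P/E)$, whose derivative with respect to $E$ is $1/P$. With $I=\int\D E\,N/P$, the two fermion factors are therefore $-I/4\pi^2$ and $-I/8\pi^2$. By Eq.~\eqref{eq:bose} the two products cancel, and $\xi_\gamma^{\rm FB}=0$.

It remains to verify that the region $q\sim\lambda$ leaves nothing behind as $\lambda\to0$. Its measure is of order $\lambda^2$. In it, $N_B\sim T/\lambda$ is even in $q$ and $N_B'\sim T/\lambda^2$ is odd. The integrands start with a term of degree $-1$ in $q$, which is odd, followed by a term of degree $0$, which is even. Only the first, multiplied by $N_B'$, could survive. For fermion momentum $p$ it equals $\pm[m^2q^0/(p\cdot q)^2-p^0/(p\cdot q)]$ in the two cases above, and it cancels for every $q$.

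%-----------------------------------------------------------------
\subsection{Two fermions on shell}
%-----------------------------------------------------------------
Let $p=(E,\vec P)$, $k=(E',\vec P')$ and $\omega=E-E'$. The limit $\lambda\to0$ leaves only an integrable logarithm at $\omega=0$. Equation~\eqref{eq:R} gives $R/q^2=(4m^2\omega-2E\delta)/q^2+2E+E'$, and the angular average of $1/q^2$ is $\Lambda/4PP'$, with $\Lambda$ defined in Eq.~\eqref{eq:pressure}. Hence
\begin{equation*}
\xi_\gamma^{\rm FF}=\frac{e^2}{6\pi^4}\int\D E\,\D E'\,N(E)N'(E')\,\frac{\partial}{\partial M^2}\left[\left(m^2\omega-\frac{E\delta}{2}\right)\Lambda+(2E+E')PP'\right],
\end{equation*}
where $P=\sqrt{E^2-M^2}$. There is no boundary term, since the bracket vanishes at $P=0$.

At $M=m$ one has $[\omega^2-(P-P')^2][\omega^2-(P+P')^2]=4m^2\omega^2$, from which
\begin{equation*}
\frac{\partial\Lambda}{\partial M^2}=-\frac{EP'}{m^2\omega P},\qquad \frac{\partial\Lambda}{\partial E'}=-\frac{2P}{\omega P'} .
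\end{equation*}
We use the first relation, and then integrate by parts in $E'$ with the second:
\begin{equation*}
\begin{split}
\xi_\gamma^{\rm FF}&=-\frac{e^2}{12\pi^4}\int\D E\,\D E'\,N(E)N'(E')\left[E\Lambda+(4E+E')\frac{P'}{P}\right]\\
&=\frac{e^2}{12\pi^4}\,{\rm PV}\int\D E\,\D E'\,\frac{N(E)N(E')}{PP'}\left[-\frac{2EP^2}{E-E'}+4EE'+2E'^2-m^2\right].
\end{split}
\end{equation*}
Under symmetrization in $E$ and $E'$, the first term in the last bracket becomes $m^2-E^2-EE'-E'^2$, and the whole bracket becomes $3EE'$. The integral factorizes:
\begin{equation*}
\xi_\gamma^{\rm FF}=\frac{e^2}{4\pi^4}\left(\int\D E\,\frac EP\,N\right)^2=e^2\xi_B^2 .
\end{equation*}
This completes the derivation of Eq.~\eqref{eq:four}.

%*****************************************************************
\section{Chern-Simons current of the photons}
%*****************************************************************
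\label{app:CS}
The Feynman gauge of the inertial frame corresponds to the covariant gauge-fixing term $(\nabla_\mu A^\mu)^2$. The orbital part of the rotating propagator is proportional to $\eta_{\nu\mu}$ and does not contribute to $\vec K$. The spin part acts as a chemical potential $\Omega$ for the complex field $A^1+\I A^2$. The mean current is then the charge density of a massless complex scalar,
\begin{equation*}
\mean{K^3}=\mean{A^1\dot A^2-A^2\dot A^1}=-2\Omega\int[\D q]\,\omega N_B'=\frac{T^2}{3}\,\Omega .
\end{equation*}

In the coordinates of Eq.~\eqref{eq:metric}, $\nabla_\mu A^\mu=\eta^{\mu\nu}\partial_\mu A_\nu-a^i(\partial_tA_i+\partial_iA_0)$. The metric-independent gauge is reached by $A'_\mu=A_\mu+\partial_\mu\theta$ with $\eta^{\mu\nu}\partial_\mu A'_\nu=\nabla_\mu A^\mu$, that is,
\begin{equation*}
\Box\theta=-a^i(\partial_tA_i+\partial_iA_0).
\end{equation*}
Under this transformation $\vec K'=\vec K+\partial_t(\theta\vec B)+\nabla\times(\theta\vec E)$. The time derivative has zero mean. In the last term we need $\mean{\theta\vec E}$ only for constant $\vec a$, where $\theta(q)=\I a^i(q^iA_0-q^0A_i)/q^2$ and $E^j(-q)=\I(q^0A_j+q^jA_0)$. Therefore
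\begin{equation*}
\mean{\theta\vec E}=-\vec a\int_q\frac{(q^0)^2+\vec q^2/3}{(q^2)^2}=-\frac{T^2}{12}\,\vec a ,
\end{equation*}
where we used $\int_q1/q^2=-T^2/12$ and $\int_q\vec q^2/(q^2)^2=T^2/8$. Since $\nabla\times\vec a=2\vec\Omega$,
\begin{equation*}
\mean{\vec K'}=\left(\frac{T^2}{3}-\frac{T^2}{6}\right)\vec\Omega=\frac{T^2}{6}\,\vec\Omega .
\end{equation*}
A mismatch by a factor of two between the Kubo formula for the photon current~\cite{AS} and the gravitational anomaly was noticed earlier by Prokhorov, Teryaev and Zakharov~\cite{PTZ}, who related it to the infrared regularization.

\end{document}
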